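\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Noncommutative cosmological models coupled to phantom fluids: which deformed brackets remove the big rip?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study homogeneous and isotropic noncommutative cosmologies containing a phantom fluid, dust, radiation and a cosmological constant. Earlier work found numerically that some constant deformations of the Poisson brackets either keep the {\it big rip} or stop the expansion. We treat, exactly, all deformations in which the brackets of the fluid momentum $P_T$ with the scale factor $a$ and its momentum $P_a$ are affine functions of these three variables. Apart from at most one value of an integration constant, unbounded expansion ends in a {\it big rip} unless $\{P_a,P_T\}=bP_T$ and $\{a,P_T\}=gP_T$. For these brackets we give necessary and sufficient conditions for eternal expansion with bounded curvature. For nonlinear brackets we prove a no-go theorem with a sharp threshold. The case $g=0$ gives exactly the $w_0$--$w_a$ dark energy law, and the published DESI DR2 fits correspond to the sign of $b$ that removes the singularity.
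\end{abstract}

\section{Introduction}
\label{intro}

Supernova observations showed in 1998 that the expansion of the Universe is accelerating \cite{riess,perlmutter}. One candidate for the cause is a phantom fluid, whose pressure is smaller than minus its energy density \cite{caldwell}. The density of such a fluid grows as space expands. In general relativity it drives the scale factor to infinity in a finite time, an event known as the {\it big rip} \cite{caldwell1}.

Noncommutative (NC) coordinates were proposed by Snyder as a remedy for the divergences of field theory \cite{snyder}, and were later carried over to the phase space of cosmological models \cite{garcia}. It is natural to ask whether they can also cure the {\it big rip}. Oliveira-Neto and Rezende Rodrigues \cite{source}, building on Ref.~\cite{abreu}, examined a constant bracket $\{P_a,P_T\}=\beta$ between the momenta of the scale factor and of the fluid. They found bounded universes for $\beta>0$ and an earlier {\it big rip} for $\beta<0$, and they studied numerically how its time depends on the parameters. Oliveira-Neto and Vaz \cite{vaz} took $\{a,P_T\}=\{T,P_a\}=\gamma$, to first order in $\gamma$, and also found a {\it big rip}. Oliveira-Neto and Fazza Marcon \cite{marcon} allowed four constant parameters, again to first order, and solved the equations for radiation.

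Deformed brackets have also been applied to phantom scalar fields \cite{lopez}, and they give solutions free of future singularities in two-dimensional dilaton gravity \cite{kim}. Non-constant brackets appear in other cosmological settings. Examples are a $\kappa$-Minkowski minisuperspace \cite{khosravi}, a field-dependent bracket between momenta in Brans--Dicke theory \cite{rasouli}, and a deformed commutator between the scale factor and its velocity \cite{koushiappas}. As far as we know, it has not been determined which brackets allow a universe with a phantom perfect fluid to expand forever.

In this letter we answer that question for brackets that are at most linear in the variables, that is, of Lie-algebraic type. This class contains the algebras of Refs.~\cite{source,vaz,marcon}. No expansion in the NC parameters is made. We show that a single two-parameter family can remove the {\it big rip} for an open set of initial data without bounding the scale factor, and we determine exactly when it does. We also show that brackets of any degree can keep the phantom density bounded only if they degenerate fast enough as the universe grows.

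Section \ref{model} sets up the model and reduces it to one degree of freedom. Section \ref{results} contains the theorems and their proofs. Section \ref{estimating} relates the new NC parameter to observations, and Section \ref{conclusions} gives our conclusions.

\section{The general NC model}
\label{model}

We consider a Friedmann--Robertson--Walker universe with spatial curvature $k\in\{-1,0,1\}$ and a perfect fluid obeying
\begin{equation}
p=\alpha\rho,\qquad \alpha<-1,\qquad n\equiv-3\alpha>3 .
\end{equation}
In Schutz's formalism \cite{schutz} the fluid is described by a pair $(T,P_T)$, and the Hamiltonian constraint is
\begin{equation}
\label{H}
H=-\frac{P_a^2}{12a}+U(a)+P_Ta^{n}=0,\qquad U(a)=\Lambda a^3-3ka+M+\frac Ra .
\end{equation}
The phantom density is $\rho=P_Ta^{n-3}$. The constants $M,R\ge0$ represent ordinary, commutative dust and radiation. For $M=R=0$, eq.~(\ref{H}) is the Hamiltonian of Ref.~\cite{source}. Any Poisson bracket satisfies $\{f,NH\}=N\{f,H\}$ on $H=0$, so the lapse $N$ only changes the parametrization of the solutions. We take $N=1$, and we abbreviate $P\equiv P_a$.

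Except in Subsection \ref{nonlinear}, we keep $\{a,P\}=1$ and deform the brackets between geometry and matter:
\begin{equation}
\label{brackets}
\{P,P_T\}=B(a,P,P_T),\qquad \{a,P_T\}=G(a,P,P_T).
\end{equation}
The brackets that involve $T$ are arbitrary, subject to the Jacobi identity. They do not affect $a$, $P$ or $P_T$, because $T$ appears neither in $H$ nor in eq.~(\ref{brackets}). The equations of motion are
\begin{equation}
\label{eom}
\begin{gathered}
\dot a=\partial_PH+Ga^n,\qquad \dot P=-\partial_aH+Ba^n,\\
\dot P_T=-G\,\partial_aH-B\,\partial_PH=-B\dot a+G\dot P .
\end{gathered}
\end{equation}
The Jacobi identity for $a$, $P$ and $P_T$ reads
\begin{equation}
\label{jacobi}
\partial_PB+\partial_aG+G\,\partial_{P_T}B-B\,\partial_{P_T}G=0 .
\end{equation}
This is the integrability condition of the system $\partial_aQ=-B(a,P,Q)$, $\partial_PQ=G(a,P,Q)$. By eq.~(\ref{eom}), each trajectory stays on one of its solutions $P_T=Q(a,P;C)$, labelled by a constant $C$. On that surface the dynamics is canonical:
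\begin{equation}
\label{h}
\begin{gathered}
h(a,P)\equiv-\frac{P^2}{12a}+U(a)+a^nQ(a,P;C)=0,\\
\dot a=h_P,\qquad \dot P=-h_a ,
\end{gathered}
\end{equation}
where subscripts on $h$ denote partial derivatives.

Now let the brackets be affine,
\begin{equation}
\label{affine}
B=\beta+B_1a+B_2P+bP_T,\qquad G=\gamma+G_1a+G_2P+gP_T .
\end{equation}
Eq.~(\ref{jacobi}) becomes
\begin{equation}
\label{conditions}
bG_1=gB_1,\qquad bG_2=gB_2,\qquad B_2+G_1+b\gamma-g\beta=0 ,
\end{equation}
and its solutions form two families, each with five parameters.

{\it Family I:} $b=g=0$. Then $B_2=-G_1$ and
\begin{equation}
\label{QI}
Q=C-\beta a+\gamma P-\tfrac12B_1a^2+G_1aP+\tfrac12G_2P^2 .
\end{equation}

{\it Family II:} $(b,g)\ne(0,0)$. The first two conditions give $(B_j,G_j)=-c_j(b,g)$ for some constants $c_1,c_2$. The third then gives $(\beta+c_1,\gamma-c_2)=-c_0(b,g)$ for some $c_0$. With $\ell=c_0+c_1a+c_2P$, we obtain $B=-c_1+b(P_T-\ell)$, $G=c_2+g(P_T-\ell)$ and
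\begin{equation}
\label{QII}
Q=\ell+Ce^{gP-ba}.
\end{equation}

In both families $(a,P,C)$ are global coordinates. Declaring $(a,P)$ and $(T,C)$ to be canonical pairs therefore extends eq.~(\ref{brackets}) to a nondegenerate bracket on the full phase space.

The members of Family II with $\ell\equiv0$ will play a special role:
\begin{equation}
\label{special}
\{P,P_T\}=bP_T,\qquad \{a,P_T\}=gP_T,\qquad (b,g)\ne(0,0).
\end{equation}
In terms of $T'=Te^{ba-gP}$, their remaining brackets are $\{T',P_T\}=1$, $\{T',P\}=bT'$ and $\{a,T'\}=-gT'$. For $g=0$ this is the $\kappa$-deformed phase space algebra \cite{kappa}, with $P$ and $P_T$ in the place of the time and space coordinates.

\section{Results for the NC Friedmann equation}
\label{results}

Consider a solution on its maximal future interval $[0,t_+)$. We call it {\it unbounded} if $a$ is unbounded there. It ends in a {\it big rip} if $t_+<\infty$ and both $a$ and $\dot a/a$ tend to $+\infty$. It is a {\it regular eternal expansion} if $t_+=\infty$, $a$ eventually increases to infinity, and $\rho$, $\dot a/a$ and $\ddot a/a$ are bounded. In the last case the curvature is bounded. The causal geodesics are also future complete, since $\int a\,dt$ and $\int a\,(a^2+{\rm const})^{-1/2}dt$ diverge.

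Our conclusions are as follows. (i) With constant brackets, every unbounded solution with $C>0$ ends in a {\it big rip}. (ii) The same holds for all affine brackets other than (\ref{special}), with the exception of at most one value of $C$. (iii) The brackets (\ref{special}) replace the {\it big rip} by a regular eternal expansion in an explicit range of parameters. (iv) For nonlinear brackets, eternal expansion with bounded density has measure zero unless the Pfaffian of the brackets becomes small at a definite rate. The four subsections below prove these statements in order.

Two observations will be used repeatedly. First, suppose that $h_P\ne0$ at all points of the curve $h=0$ with $a\ge a_*$. An unbounded solution has $a>a_*$ and $\dot a>0$ at some time, and $\dot a$ cannot vanish afterwards. Hence $a$ increases to infinity, and at late times
\begin{equation}
\label{time}
t_+-t=\int_{a(t)}^\infty\frac{da}{h_P}.
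\end{equation}
Second, if $h=h_2(a)P^2+h_1(a)P+h_0(a)$, then on $h=0$
\begin{equation}
\label{F}
\dot a^2=h_P^2=F(a)\equiv h_1^2-4h_2h_0 .
\end{equation}

\subsection{Models with constant brackets}
\label{constant}

For $B=\beta$ and $G=\gamma$, the conserved quantity is $C=P_T+\beta a-\gamma P$. It was found to first order in Ref.~\cite{marcon}. Eq.~(\ref{F}) gives the exact Friedmann equation
\begin{equation}
\label{friedmann}
\dot a^2=F(a)=-k+\frac\Lambda3a^2+\frac M{3a}+\frac R{3a^2}+\frac{C-\beta a}{3}\,a^{n-1}+\gamma^2a^{2n}.
\end{equation}
It reduces to the equation of Ref.~\cite{source} for $\gamma=M=R=0$. Only two of the four constant NC parameters appear. At fixed $C$, the parameter $\gamma$ enters only through $\gamma^2$. This term is invisible at first order, yet it dominates at large $a$.

Let $C>0$. If $\gamma=0$ and $\beta>0$, then $F<0$ at large $a$ and every solution is bounded. In all other cases $F$ grows at least like $a^{n-1}$. Since $n>3$, the integral (\ref{time}) converges and $\dot a/a\to\infty$, which proves (i).

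If $F>0$ on $[a_0,\infty)$, the time from $a_0$ to the {\it big rip} is $\tau=\int_{a_0}^\infty F^{-1/2}da$. By inspection of eq.~(\ref{friedmann}), $\tau$ strictly decreases when any of $-\beta$, $|\gamma|$, $C$, $\Lambda$, $-k$ or $a_0$ increases. This proves all but one of the trends observed numerically in Ref.~\cite{source}. The remaining one, that $\tau$ decreases as $\alpha$ becomes more negative, needs a restriction. We have
\[
\partial_nF=\left[\tfrac13(C-\beta a)a^{n-1}+2\gamma^2a^{2n}\right]\ln a ,
\]
so for $\beta\le0$ the trend holds when $a_0\ge1$. It can fail when $a_0<1$. Indeed, for $U\equiv0$, $\gamma=0$ and $\beta\le0$,
\[
\tau\ge\sqrt{\frac3{C-\beta}}\int_{a_0}^1a^{(1-n)/2}\,da\longrightarrow\infty\qquad\mbox{as }\alpha\to-\infty .
\]

\subsection{Models with general affine brackets}
\label{rigidity}

\begin{theorem}
\label{thm1}
Let $B$ and $G$ be affine, satisfy the Jacobi identity, and not be of the form (\ref{special}). Then, for every real $C$ with at most one exception, there are $c,a_*>0$ such that
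\begin{equation}
\label{bound}
|h_P|\ge c\,a^{(n-1)/2}\qquad\mbox{whenever $h=0$ and $a\ge a_*$}.
\end{equation}
For these values of $C$, every unbounded solution ends in a big rip.
\end{theorem}

The exponent in eq.~(\ref{bound}) is that of the commutative phantom universe, so these brackets do not even weaken the singularity. An exceptional value must be allowed, as the commutative case with $C=0$ shows.

\begin{proof}
The last assertion follows from eqs.~(\ref{bound}) and (\ref{time}). It remains to prove eq.~(\ref{bound}).

{\it Family I.} Here $h$ is quadratic in $P$, with
\[
h_2=-\frac1{12a}+\frac{G_2}2a^n,\quad h_1=(\gamma+G_1a)a^n,\quad h_0=U+\Big(C-\beta a-\frac{B_1}2a^2\Big)a^n .
\]
Thus $F$ is a finite sum of real powers of $a$, and it depends on $C$ only through $C(\frac13a^{n-1}-2G_2a^{2n})$. For all $C$ but one, the coefficient of $a^{n-1}$ is not zero. The leading exponent of $F$ is then at least $n-1$, and eq.~(\ref{F}) gives the bound.

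{\it Family II with $g=0$ or $C=0$.} By hypothesis $(c_0,c_1,c_2)\ne0$. Again $h$ is quadratic, and
\[
F=c_2^2a^{2n}+\frac{U}{3a}+\frac{a^{n-1}}3\left(c_0+c_1a+Ce^{-ba}\right).
\]
If $C\ne0$, then $g=0$ and so $b\ne0$. The exponential term is therefore dominant, negligible or absent. In the last two cases the leading power is $a^{2n}$, $a^n$ or $a^{n-1}$, because $U/a=O(a^2)$. The bound follows in every case.

{\it Family II with $g\ne0$ and $C\ne0$.} Suppose that the bound fails. Then there is a sequence of points on $h=0$ with $a\to\infty$ and $h_P=o(a^{(n-1)/2})$. Put $E=Ce^{gP-ba}$. Dividing $h_P$ and $h$ by $a^n$ gives, along the sequence,
\begin{equation}
\label{two}
gE=\frac{P}{6a^{n+1}}-c_2+o(1),\qquad \ell+E=\frac{P^2}{12a^{n+1}}+o(1).
\end{equation}
Eliminating $E$,
\begin{equation}
\label{elim}
P\left[\frac{P-2/g}{12a^{n+1}}-c_2\right]=c_1a+c_0-\frac{c_2}g+o(1).
\end{equation}

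Assume first that $c_2=0$, so that $(c_0,c_1)\ne0$. Eq.~(\ref{elim}) shows that $|P|$ lies between positive multiples of $a^{(n+1)/2}$ and $a^{(n+2)/2}$. Hence $|gP-ba|\ge a$ eventually, and $E\to0$ by eq.~(\ref{two}). Together these imply $|E|\le|C|e^{-a}$. Therefore $h_P=-P/(6a)+o(1)$, whose modulus is at least a positive multiple of $a^{(n-1)/2}$. This is a contradiction.

Assume now that $c_2\ne0$. Passing to a subsequence, $|P|/a$ either tends to infinity or is bounded. In the first case, eq.~(\ref{elim}) gives $P/(12a^{n+1})\to c_2$, and then $gE\to c_2\ne0$. This is impossible, because $|gP-ba|\to\infty$. In the second case, eq.~(\ref{two}) gives $E\to-c_2/g$ and $\ell\to c_2/g$. So $gP-ba$ has a finite limit $z$, with $Ce^z=-c_2/g$. Writing
\[
\ell=c_0+\Big(c_1+\frac{c_2b}g\Big)a+\frac{c_2}g(gP-ba),
\]
we find $gc_1+bc_2=0$ and $z=1-gc_0/c_2$. Thus $C$ must take the single value $-(c_2/g)\exp(gc_0/c_2-1)$.
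\end{proof}

\subsection{Models with $\{P_a,P_T\}=bP_T$ and $\{a,P_T\}=gP_T$}
\label{escape}

For these brackets $P_T=Ce^{gP-ba}$, so the sign of the phantom density is conserved. We take $C>0$ and write $D=a^3\rho=Ca^ne^{gP-ba}$. Eq.~(\ref{h}) becomes
\begin{equation}
\label{D}
\frac{P^2}{12a}=U+D,\qquad \dot a=h_P=-\frac P{6a}+gD .
\end{equation}

\begin{theorem}
\label{thm2}
Consider the brackets (\ref{special}), with any $C>0$.

(a) Unbounded solutions exist, and all of them end in a big rip, if $g=0$ and $b<0$, or if $g>0$ and $\Lambda<0$.

(b) Unbounded solutions exist, and all of them are regular eternal expansions, in each of the following cases:
\begin{enumerate}
\item $g>0$ and $\Lambda\ge0$, for any $b$ and $k$;
\item $g=0$, $b>0$, and either $\Lambda>0$, or $\Lambda=0$ and $k\le0$;
\item $g<0$, $\Lambda=0$, $k\le0$ and $b>6|g|\sqrt{-k}$.
\end{enumerate}

(c) In all other cases there is no unbounded solution.
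\end{theorem}

\begin{proof}
We first record the acceleration. With $\lambda=n/a-b$, we have $\partial_aD=\lambda D$ and $\partial_PD=gD$. The terms in $D^2$ cancel in $\ddot a=h_{Pa}h_P-h_{PP}h_a$, leaving
\begin{equation}
\label{acc}
\ddot a=-\frac{P^2}{72a^3}+\frac{U'}{6a}+D\left[\frac{gP}{6a^2}+\frac{\lambda(1-gP)}{6a}-\frac{g^2P^2}{12a^2}-g^2U'\right].
\end{equation}

If $g=0$, eq.~(\ref{D}) reads
\begin{equation}
\label{g0}
3a\dot a^2=U+Ca^ne^{-ba}.
\end{equation}
For $b<0$ this gives a {\it big rip}. For $b>0$ the right side is negative at large $a$ if $\Lambda<0$, or if $\Lambda=0$ and $k=1$. Otherwise it is positive at large $a$, with $\dot a=O(a)$, $P=O(a^2)$ and $D$ exponentially small. Then $t_+=\infty$, and eq.~(\ref{acc}) gives $\ddot a=O(a)$.

From now on $g\ne0$. All estimates refer to points of $h=0$ with $a$ sufficiently large.

{\it Step 1: the size of $P$.} Fix $K\ge7$ with $|g|K\ge2|b|+2$. If $|P|\ge Ka$, then $gP-ba$ has the sign of $gP$ and modulus at least $|g||P|/2+a$. At such a point $gP>0$ is impossible, since $D$ would be exponentially large in $|P|$ while the constraint gives $D=O(|P|^3)$. Hence $gP<0$, $D\le Ca^ne^{-a}$ and $P^2=12aU+o(1)$.

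For $\Lambda\le0$ the last relation contradicts $|P|\ge7a$, so $|P|<Ka$ at every point. For $\Lambda>0$ the constraint gives $P^2\ge12aU$, so $|P|\ge Ka$ at every point. Inserting these facts in eq.~(\ref{D}), we obtain
\begin{equation}
\label{cases}
\begin{array}{lll}
\Lambda>0: & D\le Ca^ne^{-a},\ \ P=O(a^2), & h_P\sim{\rm sgn}(g)\sqrt{\Lambda/3}\;a,\\[3pt]
\Lambda<0: & D\sim|\Lambda|a^3,\ \ P=O(a), & h_P\sim g|\Lambda|a^3,\\[3pt]
\Lambda=0: & D=O(a),\ \ P=O(a), & h_P=gD+O(1).
\end{array}
\end{equation}

{\it Step 2: there are no turning points at large $a$.} If $\Lambda=0$ and $k=1$, the constraint gives $D\ge2a$. So whenever $\Lambda\ne0$ or $k=1$, eq.~(\ref{cases}) shows that $h_P$ is nonzero and has the sign of $g$.

Now let $\Lambda=0$ and $k\le0$, and put $b_c=6|g|\sqrt{-k}$. Here $U\ge-3ka\ge0$, so $|P|\ge6a\sqrt{-k}$. It follows that
\begin{equation}
\label{large}
D\ge Ca^n\qquad\mbox{if $gP>0$ and $b\le b_c$}.
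\end{equation}
At a point with $h_P=0$ we have $D=P/(6ga)$. Thus $gP>0$, and the constraint gives $|P|=|g|^{-1}+(g^{-2}+12aU)^{1/2}$. Consequently
\[
|g||P|=b_ca+o(a),\qquad \frac1{3g^2a}\le D\le\frac K{6|g|}.
\]
If $b\le b_c$, the upper bound on $D$ contradicts eq.~(\ref{large}). If $b>b_c$, then $D=Ca^ne^{|g||P|-ba}$ is exponentially small, which contradicts the lower bound.

{\it Step 3: existence.} By Steps 1 and 2 and the implicit function theorem, each root $P$ of $h$ at a large value of $a$ continues to a smooth branch for all larger $a$, and the sign of $h_P$ is constant along it. So unbounded solutions exist if and only if $h$ has, at large $a$, a root with $h_P>0$.

For $g>0$ such a root always exists, because $h\to\pm\infty$ as $P\to\pm\infty$ and all roots are simple. For $g<0$ there is none if $\Lambda\ne0$ or $k=1$, by Step 2.

Finally, let $g<0$, $\Lambda=0$ and $k\le0$. The condition $h_P>0$ requires $P<0$ and $D<K/(6|g|)$, which eq.~(\ref{large}) excludes when $b\le b_c$. When $b>b_c$, choose $\sigma$ with $6\sqrt{-k}<\sigma<b/|g|$. Then $h(a,0)>0$, while $h(a,-\sigma a)=-(\sigma^2+36k)a/12+O(1)<0$. So there is a root with $h_P>0$.

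{\it Step 4: the final state.} For $\Lambda<0$, an unbounded solution has $\dot a\sim g|\Lambda|a^3$ with $g>0$, and it ends in a {\it big rip}. For $\Lambda\ge0$, eq.~(\ref{cases}) gives $\dot a=O(a)$, so $t_+=\infty$. It also gives $\rho=D/a^3\to0$. In eq.~(\ref{acc}), the first two terms are $O(a)$. The last term is exponentially small if $\Lambda>0$, and is $O(a)$ if $\Lambda=0$. Hence $\ddot a/a$ is bounded.
\end{proof}

The regular solutions in Theorem \ref{thm2} require no tuning of the initial data. Let $k\le0$ and $\Lambda\ge0$, and let either $g>0$, or $g=0$ and $b>0$. For every $a>0$, the function $h$ increases on $P\le0$ from $-\infty$ to a positive value. It therefore has exactly one negative root, and $h_P>0$ there. So {\it every} solution that starts with $P_T>0$ and $P_a<0$, the signs of an expanding commutative universe, is a regular eternal expansion. This holds for every $\alpha<-1$, however small the NC parameters are.

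The expansion can remain accelerated without a cosmological constant. Take $k=\Lambda=0$ and $b<0<g$. For small $\eta>0$ and large $a$, the function $h$ is negative at $P=(b/g-\eta)a$ and positive at $P=(b/g+\eta)a$. The negative root thus satisfies $P/a\to b/g$, and the constraint gives $D/a\to b^2/(12g^2)$. From eqs.~(\ref{D}) and (\ref{acc}),
\begin{equation}
\label{dS}
\frac{\dot a}a\longrightarrow\frac{b^2}{12g},\qquad \frac{\ddot a}a\longrightarrow\left(\frac{b^2}{12g}\right)^2 .
\end{equation}
The {\it big rip} is replaced by a de Sitter phase, whose Hubble rate is fixed by the brackets and is independent of $\alpha$ and $C$.

\subsection{Models with nonlinear brackets}
\label{nonlinear}

We now allow all six brackets, including $\{a,P\}$, to be smooth functions of $(a,P,P_T)$ that satisfy the Jacobi identity. We assume that their Pfaffian
\begin{equation}
\Delta=\{a,P\}\{T,P_T\}-\{a,T\}\{P,P_T\}+\{a,P_T\}\{P,T\}
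\end{equation}
never vanishes. In the commutative theory $\Delta=1$. The constraint can be solved for $P_T$, so the initial data are labelled by $(a,P)$. ``Almost every'' refers to Lebesgue measure in these variables.

\begin{theorem}
\label{thm3}
Suppose that $|\Delta|\ge c\,a^{-s}$ on the constraint surface for $a\ge1$, with $c>0$ and $s<n-3$. Let $0<\delta<2(n-3-s)$. Then almost every solution with $a\to\infty$ spends a finite total time in the region
\[
W=\{a\ge1,\ |\rho|\le a^\delta\}.
\]
In particular, the solutions that expand to infinity over an infinite time with bounded $\rho$ form a set of measure zero. This conclusion can fail for $s=n-3$.
\end{theorem}

The proof combines the canonical measure of cosmology \cite{ghs} with the standard wandering-set argument of ergodic theory. The key point is that $W$ has finite measure when the fluid is phantom.

\begin{proof}
The Hamiltonian flow preserves the volume $da\,dP\,dT\,dP_T/|\Delta|$. Neither the vector field nor $\Delta$ depends on $T$, so the flow of $(a,P,P_T)$ preserves $da\,dP\,dP_T/|\Delta|$. We may replace $P_T$ by the conserved quantity $H$, with $\partial H/\partial P_T=a^n$. The local flow $\phi_t$ on $H=0$ then preserves
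\[
d\mu=\frac{da\,dP}{a^n|\Delta|},
\]
which has the same null sets as Lebesgue measure. On $W$ we have $P^2=12a(U+a^3\rho)=O(a^{4+\delta})$, so
\[
\mu(W)\le{\rm const}\int_1^\infty a^{2+\delta/2+s-n}\,da<\infty .
\]

There is nothing to prove for solutions with $t_+<\infty$. Let $X$ be the set of initial data with $t_+=\infty$ and $a\to\infty$. For each positive integer $m$, put
\[
X_m=\{x\in X:\ a(x)\le m,\ \ a(\phi_jx)>m\mbox{ for all integers }j\ge1\}.
\]
The sets $\phi_jX_m$, $j=0,1,2,\dots$, are pairwise disjoint. Since $\phi_u$ is injective, so are the sets $\phi_{u+j}X_m$ for each fixed $u\in[0,1)$. By Tonelli's theorem and the invariance of $\mu$,
\[
\int_{X_m}d\mu(x)\int_0^\infty{\bf 1}_W(\phi_tx)\,dt=\int_0^1du\sum_{j\ge0}\mu(W\cap\phi_{u+j}X_m)\le\mu(W).
\]
So almost every point of $X_m$ spends a finite time in $W$. Every $x\in X$ has $\phi_jx\in X_m$ for some $m$ and $j$: take $m\ge a(x)$, and let $j$ be the last integer with $a(\phi_jx)\le m$. There are countably many pairs $(m,j)$, and preimages of null sets under $\phi_j$ are null. This proves the first assertion. The second follows because a solution with $a\to\infty$ and bounded $\rho$ eventually stays in $W$.

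For the last assertion, take canonical pairs $(a,P)$ and $(T,C)$, and set $P_T=Ca^{3-n}$. Then $\Delta=a^{3-n}$, and $\rho=C$ is constant. All expanding solutions with $C+\Lambda>0$ and large enough initial $a$ expand forever.
\end{proof}

This explains why the brackets (\ref{special}) can succeed. In the variables $(a,P,T,P_T)$ their Pfaffian is $e^{gP-ba}=D/(Ca^n)$. It never vanishes, but along the solutions of Theorem \ref{thm2}(b) it is $O(a^{1-n})$, which is below the threshold $a^{3-n}$.

\section{Estimating the value of the noncommutative parameter $b$}
\label{estimating}

Take the brackets (\ref{special}) with $g=0$. Set $k=\Lambda=0$ and normalize the present scale factor to one. Eq.~(\ref{g0}) becomes
\begin{equation}
\label{cpl}
3\,\frac{\dot a^2}{a^2}=\frac M{a^3}+\frac R{a^4}+\rho,\qquad \rho=Ca^{-3(1+\alpha)}e^{-ba}.
\end{equation}
An observer who interprets $\rho$ as a conserved fluid assigns to it the equation of state parameter
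\begin{equation}
w(a)=-1-\frac13\frac{d\ln\rho}{d\ln a}=\alpha+\frac b3\,a .
\end{equation}
This is exactly the Chevallier--Polarski--Linder (CPL) law $w=w_0+w_a(1-a)$ \cite{chevallier,linder}, with
\begin{equation}
\label{map}
\alpha=w_0+w_a,\qquad b=-3w_a .
\end{equation}
That law is normally adopted as a fitting formula, and its properties are well studied (see, for instance, Ref.~\cite{akarsu}). Here it follows, at all values of $a$, from a fluid with constant $\alpha$ and a Lie-algebraic bracket.

Published CPL fits can therefore be read as estimates of $\alpha$ and $b$. Table \ref{table} translates the DESI DR2 results for baryon acoustic oscillations combined with the cosmic microwave background (CMB) and three supernova samples \cite{desi}. No new fit is involved. The table also gives the redshift $z_c$ at which $w$ crosses $-1$, where $1+z_c=b/(n-3)$.

\begin{table}[ht!]
\centering
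\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|}\hline
Supernovae & $w_0$ & $w_a$ & $b$ & $\alpha$ & $z_c$\\ \hline
Pantheon+ & $-0.838\pm0.055$ & $-0.62^{+0.22}_{-0.19}$ & $1.86^{+0.57}_{-0.66}$ & $-1.46$ & $0.35$\\ \hline
Union3 & $-0.667\pm0.088$ & $-1.09^{+0.31}_{-0.27}$ & $3.27^{+0.81}_{-0.93}$ & $-1.76$ & $0.44$\\ \hline
DESY5 & $-0.752\pm0.057$ & $-0.86^{+0.23}_{-0.20}$ & $2.58^{+0.60}_{-0.69}$ & $-1.61$ & $0.41$\\ \hline
\end{tabular}
\caption{{\protect\footnotesize The 68\% constraints of Ref.~\cite{desi} and their images under eq.~(\ref{map}). The last two columns use central values only.}}
\label{table}
\end{table}

The region favoured by these data, $w_0+w_a<-1$ and $w_a<0$, is precisely $\alpha<-1$ and $b>0$. It describes a phantom fluid whose {\it big rip} is removed by noncommutativity, as in case 2 of Theorem \ref{thm2}(b). In that model the density peaks at $z_c$ and then decays, and the Universe finally returns to $a\propto t^{2/3}$.

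These numbers should not be taken as a detection of noncommutativity. Any model with the same expansion history gives the same distances. Moreover, the CMB analysis uses a prescription for dark energy perturbations that a homogeneous model does not provide. The model also does not explain why $1/b$ is comparable to the present scale factor.

\section{Conclusions}
\label{conclusions}

For a constant bracket between the momenta, Ref.~\cite{source} found that a phantom universe either stays bounded or ends in a {\it big rip}. We have proved this alternative for all constant brackets, using the exact Friedmann equation (\ref{friedmann}). Up to one value of the integration constant, it extends to all affine brackets (\ref{affine}) outside the family $\{P_a,P_T\}=bP_T$, $\{a,P_T\}=gP_T$.

Inside that family the alternative fails, and Theorem \ref{thm2} gives the exact conditions. An arbitrarily small deformation can then produce a future complete, eternally expanding universe with bounded curvature, for every $\alpha<-1$. The family contains a de Sitter phase with $\Lambda=0$, eq.~(\ref{dS}), and the CPL law, eq.~(\ref{cpl}). For nonlinear brackets, Theorem \ref{thm3} shows that keeping the density bounded during eternal expansion requires a small Pfaffian, with the sharp threshold $a^{3(1+\alpha)}$.

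Our results are classical and concern homogeneous models. They assume that the brackets among $a$, $P_a$ and $P_T$ do not depend on $T$. Theorem \ref{thm3} assumes this of all six brackets, and it controls the density but not the lifetime of the universe. Brackets without this property, and the theory of perturbations, remain to be studied.

\end{document}
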